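\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\def\C{\mathbb C}
\def\SS{\mathbb S}
\def\T{\mathcal T}
\def\R{\mathcal R}
\def\A{\mathcal A}
\def\J{\mathcal J}
\def\O{\mathcal O}
\def\ot{\otimes}
\def\del{\partial}
\def\gl{\mathfrak{gl}}
\def\fsl{\mathfrak{sl}}
\def\psl{\mathfrak{psl}}
\def\pgl{\mathfrak{pgl}}
\def\s{\mathfrak s}
\def\p{\mathfrak p}
\def\h{\mathfrak h}
\def\SL{\mathrm{SL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
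\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[Traces, loops and outer symmetries]{Traces, loops and outer symmetries:\\
the colour relations among gluon amplitudes at high loop order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The colour factor of a trivalent graph with $n$ legs and $L$ loops is a combination of products of traces, with coefficients polynomial in $N$. The linear equations satisfied by all colour factors are the group-theory relations among colour-ordered gluon amplitudes. We write down an explicit family of such relations, valid at every loop order, which comes from the outer $\SL_2$-symmetry of $\psl(2|2)$. For every $n$ and all large $L$ we prove that, together with reflection and $U(1)$ decoupling, this family is complete in every $\SS_n$-isotypic component whose Young diagram has at least three boxes in its second row. This accounts for all but an exponentially small proportion of the relations beyond reflection and decoupling. Their number has exponential growth rate $14.827\ldots$
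\end{abstract}

\maketitle

\section*{Introduction}
A trivalent graph can be read as a tensor by placing a Lie bracket at each vertex. For the Lie algebra of $N\times N$ matrices this tensor expands into products of traces and powers of $N$. In knot theory the expansion is Bar-Natan's thickening of Jacobi diagrams into marked surfaces \cite{BN}. In gauge theory it is the passage from colour factors to colour-ordered amplitudes. The expansion is not surjective, and each linear equation for its image is a relation among the colour-ordered amplitudes of every $SU(N)$ gauge theory whose couplings are built from the bracket.

These relations are known for trees \cite{KK} and at one loop \cite{BDDK,DDM}. Naculich \cite{Na} and Edison--Naculich \cite{EN5,EN6} computed them at all loop orders for $n=4,5,6$ gluons, assuming that all colour factors are generated by attaching rungs between legs. The problem for general $n$ is pointed out in \cite[\S1]{EN6}, where the relations are also sorted by irreducible representations of the symmetric group $\SS_n$. For two loops see \cite{Dun}. We treat arbitrary $n$ at high loop order, without the assumption on rungs.

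Two families of relations are classical: colour factors are invariant under the reflection $y\mapsto -y^t$, and they vanish if one argument is the unit matrix. Let $D_{n,L}$ be the space of $L$-loop trace expressions with these two properties, and let $I_{n,L}\subset D_{n,L}$ be the span of the colour factors. The task is to find equations for $I_{n,L}$ in $D_{n,L}$.

The equations come from $4\times4$ supermatrices. Putting $N=0$ and reading traces as supertraces, an element $T\in D_{n,L}$ becomes an $n$-linear form on $\gl(2|2)$. For $J\subset\{1,\dots,n\}$ insert $\del=\diag(1,1,0,0)$ into the slots in $J$. In the other slots this leaves a form $T_J$ on $\s=\psl(2|2)$. The outer derivations of $\s$ form a copy of $\fsl_2$, with raising operator
$$E\begin{pmatrix}A&B\\ C&D\end{pmatrix}=\begin{pmatrix}0&\adj C\\ 0&0\end{pmatrix},$$
where $\adj$ is the adjugate of a $2\times2$ matrix.\vspace{1ex}

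{\bf Theorem A.} {\em For all $n$ and $L$, every $T\in I_{n,L}$ satisfies the spin relations
\begin{equation}\label{eq:spin}
E^{|J|+1}\,T_J=0\qquad\text{for all }J\subset\{1,\dots,n\}.
\end{equation}}

Our main result is a converse. Call a partition $\lambda$ of $n$ \emph{thick} if $\lambda_2\geq3$, and \emph{thin} otherwise. At most $n^2$ partitions are thin. A superscript $\lambda$ denotes an isotypic component for $\SS_n$.\vspace{1ex}

{\bf Theorem B.} {\em For every $n$ there is an $L_0(n)$ such that, for all $L\geq L_0(n)$ and all thick $\lambda$,
$$I_{n,L}^\lambda=\{T\in D^\lambda_{n,L}\ :\ T\text{ satisfies the spin relations}\}.$$}

This turns the count of the relations into a question about one Lie superalgebra. Put $r_{n,L}=\dim D_{n,L}/I_{n,L}$. Let $F_k$ be the $\SL_2$-module of $\s$-invariant $k$-linear forms on $\s$. Let $F_{k,j}\subset F_k$ be the space of weight zero vectors in the components of spin $j+2,j+4,\dots$\vspace{1ex}

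{\bf Theorem C.} {\em There is an absolute constant $c$ such that for $L\geq L_0(n)$
\begin{equation}\label{eq:count}
r_{n,L}+r_{n,L+1}=\sum_{j=0}^n\binom nj\dim F_{n-j,j}+O(n^c3^n).
\end{equation}
For large $n$ the sum lies between $n^{-c}\gamma^n$ and $\gamma^n$, where
$$\gamma=\min_{t>0}\,(6+4t+4t^{-1}+t^{-2})=14.827\ldots$$}

Table \ref{table} summarizes the outcome. Its first line holds because $\pgl(2|2)$ has dimension $(7|8)$. Two things remain open. In the thin components we bound the number of relations but do not list them, and we give no explicit value for $L_0(n)$.

\begin{table}[h]
\begin{tabular}{l|l}
partition&relations beyond reflection and decoupling\\ \hline
$\lambda_8\geq9$&none\\
$\lambda_2\geq3$&exactly the spin relations\\
$\lambda_2\leq2$&at most $O(n^c3^n)$ in total\\
\end{tabular}
\caption{\label{table}Colour relations for $n$ gluons at high loop order.}
\end{table}

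The plan is the following.

\noindent In \S1 we set up the calculus of traces and diagrams and reduce to a neighbourhood of $N=0$.

\noindent In \S2 we prove Theorem A and restate the spin relations in terms of projective modules.

\noindent In \S3 we express traces by diagrams in the presence of a background matrix, and then remove the background.

\noindent In \S4 these constructions are combined to prove Theorem B.

\noindent In \S5 we deduce Theorem C.

\section{Traces and diagrams}

\subsection{Basic definitions}
Let $\T_n=\C[N][\SS_n]$, where $N$ is an indeterminate. A permutation $\sigma$ stands for the product of the traces $\tr(y_{i_1}\cdots y_{i_k})$ over its cycles $(i_1\cdots i_k)$. The arguments are called \emph{legs}, and $\SS_n$ acts by relabelling them. Two legs are \emph{glued} by inserting $\sum e_{ij}\ot e_{ji}$, with the rule $\tr(1)=N$. An identity in $\T_n$ may be checked on $\gl_N$ for large integers $N$.

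Equivalently, $\T_n=\Hom(\gl^{\ot n},\mathbf 1)$ in the oriented Brauer category with loop value $N$, where $\gl=V\ot V^*$. In particular, an element of $\T_{2k+n}$ is an $n$-linear form with values in $\End(\gl^{\ot k})$. We write $\circ$ and $\Tr$ for composition and trace in this algebra.

Let $\#\sigma$ be the number of cycles of $\sigma$. The \emph{parity} of $N^p\sigma$ is that of $p+\#\sigma-1$. Let $\T_{n,L}$ be the span of the $N^p\sigma$ such that $L=2g+p+\#\sigma-1$ for some integer $g\geq0$. The triples $(g,p,\sigma)$ are the topological types of connected oriented surfaces with marked boundary. The number $L$ is additive when two surfaces are glued along one leg, and it increases by one under a self-gluing, cf.\ \cite[\S3.3]{BK}.

An element of $\T_n$ is \emph{decoupled} if it vanishes whenever one leg is $1$. The \emph{reflection} $y\mapsto-y^t$ acts by $\sigma\mapsto(-1)^n\sigma^{-1}$.

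\begin{df}
We let $D_n\subset\T_n$ be the module of decoupled, reflection invariant elements, and $D_{n,L}=D_n\cap\T_{n,L}$.

A \emph{diagram} is a connected trivalent graph with legs and at least one vertex, with a cyclic order at each vertex. Its \emph{colour factor} is obtained by putting $\tr([y_1,y_2]y_3)$ at each vertex and gluing along the inner edges. We let $I_{n,L}$ be the $\C$-span of the colour factors of diagrams with $n$ labelled legs and $L$ loops.
\end{df}

We identify diagrams with their colour factors and assume $n\geq2$. Clearly $I_{n,L}\subset D_{n,L}$. The module $D_n$ is the sum of its two parity components, and $NT\in D_n$ implies $T\in D_n$. Restriction to traceless matrices is injective on $D_n$, so nothing is lost in passing to the trace basis of $SU(N)$.

The \emph{wheel} is the one-loop diagram
\begin{equation}\label{eq:wheel}
w(y_1,\dots,y_k)=\Tr(\ad y_1\cdots\ad y_k)=\sum_{J\subset\{1,\dots,k\}}(-1)^{k-|J|}\tr\Big(\overrightarrow{\prod_{i\in J}}y_i\Big)\tr\Big(\overleftarrow{\prod_{i\notin J}}y_i\Big).
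\end{equation}
Inserting a two-legged wheel into an edge multiplies a diagram by $2N$. Hence $NI_{n,L}\subset I_{n,L+1}$.

\subsection{Inverting $N$}

\begin{prop}\label{prop:invert}
For every $n$ there is a $\kappa$ such that $N^\kappa D_{n,L}\subset I_{n,L+\kappa}$ for all $L$.
\end{prop}

\begin{proof}
Invert $N$, and write $T\in I'_L$ if $N^iT$ is a combination of $(L+i)$-loop diagrams for some $i\geq0$. Then $N^{\pm1}I'_L\subset I'_{L\pm1}$. A decoupled expression is determined by its values on traceless matrices, so we work in $\fsl_N$. The form $\delta(y,z)=\tr(yz)$ lies in $I'_0$.

The rung $\Omega=\sum\ad e_{ij}\ot\ad e_{ji}$ acts diagonalizably on $\fsl_N\ot\fsl_N$. Its nonzero eigenvalues are $-2N$, $-N$ and $\pm2$, with multiplicities $1$, $2(N^2-1)$ and $N^2(N\pm3)(N\mp1)/4$. For even $j\geq4$, closing one rail of $\Omega^j$ gives a two-legged $j$-loop diagram, which acts on $\fsl_N$ by
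$$\frac{(2N)^j+2(N^2-1)N^j+2^{j-1}N^2(N^2-3)}{N^2-1}=3\cdot2^{j-1}N^2+O(N^4).$$
This is an even polynomial of degree $j$. Inserting the diagram into an edge, we get $N^2I_{n,L}\subset I_{n,L+j}$ for all even $j\geq 2$, by induction on $j$. In particular $I'_L\subset I'_{L+2}$.

The eigenvalues also give
\begin{equation}\label{eq:singlet}
\Omega(\Omega+N)(\Omega^2-4)=8N^2\,\mathsf S,
\end{equation}
where $\mathsf S=\delta\ot\delta$ contracts its two inputs with each other and its two outputs with each other. So $\mathsf S\in I'_1$. Gluing two expressions to the two factors of $\mathsf S$ shows that $I'_L\ot I'_{L'}\subset I'_{L+L'+1}$.

Put $\tau_k^\pm=\tr(y_1\cdots y_k)\pm(-1)^k\tr(y_k\cdots y_1)$, and note that $\tau^-_2=0$. We claim that a product of $b$ such factors, an even number of them of type $\tau^-$, lies in $I'_{b-1}$. We use induction on the number of legs. By \eqref{eq:wheel}, $N\tau^+_k$ differs from a wheel by such products with $b=2$. In view of the last paragraph, it therefore suffices to treat $\tau_k^-\ot\tau^-_l$ with $k\geq l\geq3$. Write $*$ for gluing along one leg. If $k\geq4$, the claim follows from the inductive hypothesis and
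$$\tau_k^-=\tfrac12(\tau_3^+*\tau_{k-1}^-+\tau_3^-*\tau_{k-1}^+)+N^{-1}\delta\ot\tau^-_{k-2}.$$
For $k=l=3$, start from $\tau_3^-*\tau_3^-$, which lies in $I'_0$ by the case of four legs. Apply \eqref{eq:singlet} to its middle edge and to a separate copy of $\delta$. The result is $8N^2\tau_3^-\ot\tau_3^-$. By invariance of $\tau_3^-$, the ends of the rungs can be moved from the middle edge to the legs, so the result lies in $I'_3$. This proves the claim.

An element of $D_{n,L}$ is a combination of such products multiplied by $N^p$, with $L-(p+b-1)$ even and nonnegative. There are finitely many products. The proposition follows from $NI_{n,L}\subset I_{n,L+1}$ and $N^2I_{n,L}\subset I_{n,L+j}$.
\end{proof}

\subsection{The specialization $N=0$}
An element of $\C[\SS_n]=\T_n/N\T_n$ can be evaluated on $\gl(m|m)$, with $\tr$ denoting the supertrace. These evaluations are jointly injective. To suppress signs, we evaluate on even supermatrices with entries in a Grassmann algebra. The form $\delta$ is nondegenerate on $\s_m=\psl(m|m)$, which has superdimension $-2$.

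\begin{lem}\label{lem:psl}
If a form on $\gl(m|m)$ is decoupled in two of its legs, then gluing these legs is the same as contracting them over $\s_m$.
\end{lem}
\begin{proof}
Choose $u$ with $\tr u=1$. The orthogonal complement of $1$ and $u$ maps isometrically onto $\s_m$. On the plane spanned by $1$ and $u$ the inverse of $\delta$ is $1\ot u+u\ot1-\tr(u^2)1\ot1$, which contributes nothing.
\end{proof}

\begin{df}
An element of $\bar D_n=D_n/ND_n\subset\C[\SS_n]$ is \emph{stable} if it lies in the image of $I_{n,L}+I_{n,L+1}$ for all large $L$.
\end{df}

The stable elements form an $\SS_n$-submodule. Their parity components are stable, and so are their self-gluings. Since $\bar D_n$ is finite-dimensional, one lower bound for $L$ serves for all of them.

\subsection{History}
The translation of diagrams into surfaces goes back to \cite{BN} in the context of knots. The use of ladders as scalars, and identities such as \eqref{eq:singlet}, are due to Vogel \cite{V}. Diagrams for $\psl(m|m)$ were studied by Bershadsky, Zhukov and Vaintrob \cite{BZV}.

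\section{The spin relations}

\subsection{Outer symmetries}
The even part of $\s=\s_2$ is $\s_{\bar0}=\fsl_2\oplus\fsl_2$. An odd element is a pair $(B,C)$ of $2\times2$ matrices. Let $\SL_2$ act trivially on $\s_{\bar0}$, and as on a column vector on $(B,\adj C)$. The traceless parts of $X\adj Y$ and $(\adj Y)X$ are antisymmetric in $X,Y$, while $\tr(X\adj Y)$ is symmetric. Hence this action preserves the bracket and the form $\delta$. Its Cartan generator is $\ad\del$ and its raising operator is $E$. Put
$$\h=\s\rtimes\fsl_2\ \supset\ \p=\s\rtimes\C\del=\pgl(2|2).$$

Conjugation by $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ turns transposes into adjugates. So the reflection, followed by this conjugation in both diagonal blocks, acts on $\p$ as a Weyl element $\omega\in\SL_2$. Thus each $T\in D_n$ defines a form on $\p^{\ot n}$ which is invariant under $\p$ and $\omega$.

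\begin{proof}[Proof of Theorem A]
Let $T$ be a diagram. If two legs in $J$ meet at a vertex, then $T_J=0$. Otherwise Lemma \ref{lem:psl} shows that $T_J$ is a contraction, over $\s$, of copies of the bracket and of $|J|$ copies of the operator $\ad\del$. The derivation $E$ kills the bracket and $\delta$, and $[E,[E,\ad\del]]=0$. The Leibniz rule gives \eqref{eq:spin}.
\end{proof}

\begin{ex}
Let $U=\sum_{\sigma\in\SS_5}\operatorname{sgn}(\sigma)\tr(y_{\sigma1}\cdots y_{\sigma5})$. It is decoupled and changes sign under reflection. It is nonzero on $\s$: evaluate it on $\diag(1,-1,0,0)$ and four copies of the odd element with $B=1$, $C=\diag(1,0)$. Since $\omega U=-U$, the form $U$ has positive spin, and so does $U\ot U$. Hence $U\ot U\in D_{10}$ is not a combination of colour factors, whatever loop orders are allowed.
\end{ex}

Let $X_n\subset\h^{\ot n}$ be the span of the $\SL_2$-translates of $\p^{\ot n}$. It is an $\h$-submodule. The multiples of the conjugates of $\del$ are dense in $\fsl_2$, so $\del^{\ot j}$ generates $\Sym^j\fsl_2$. Therefore, as an $\SL_2$-module,
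\begin{equation}\label{eq:X}
X_n=\bigoplus_J\Sym^{|J|}\fsl_2\ot\s^{\ot(n-|J|)}.
\end{equation}

\begin{lem}\label{lem:extend}
Restriction identifies $\Hom_\h(X_n,\C)$ with the space of $\p$- and $\omega$-invariant forms on $\p^{\ot n}$ which satisfy the spin relations.
\end{lem}
\begin{proof}
Let $T$ be invariant under $\p$ and $\omega$, and let $j=|J|$. Then $T_J$ has weight zero and $\omega T_J=(-1)^jT_J$. So its components have spin congruent to $j$ modulo $2$, and \eqref{eq:spin} says that only the spins $j,j-2,\dots$ occur. These are the spins in $\Sym^j\fsl_2$, each with multiplicity one. Hence the spin relations hold if and only if $T$ extends to an $\SL_2$-invariant form on \eqref{eq:X}. The extension is unique. It is $\s$-invariant because it is so on each translate of $\p^{\ot n}$.
\end{proof}

\subsection{Projective modules}
We consider finite-dimensional modules which are semisimple over the even part. Projective modules are the summands of modules induced from the even part. They are also injective, and they form a tensor ideal. By averaging, a module over $\p$ or $\h$ is projective if it is so over $\s$.

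For odd $\xi$ with $[\xi,\xi]=0$, the assignment $M\mapsto M_\xi=\ker\xi/\operatorname{im}\xi$ is a symmetric monoidal functor. Duflo and Serganova \cite[\S3]{DS} proved that a $\gl(2|2)$-module $M$ is projective if and only if $M_\xi=0$ for all such $\xi\neq0$.

\begin{prop}\label{prop:proj}
Filter $\p^{\ot n}$ and $X_n$ by the number $|J|$ of factors outside $\s$. If $\lambda$ is thick, then the $\lambda$-isotypic components of all graded pieces are projective. In particular $X_n^\lambda$ is projective.
\end{prop}
\begin{proof}
For $\xi\neq0$ the algebra $\gl(2|2)_\xi=\End((\C^{2|2})_\xi)$ is $\gl(1|1)$ or $0$. The module $\s$ is the middle homology of the complex $\C\to\gl(2|2)\to\C$ given by unit and trace. In both cases the long exact sequences show that $\s_\xi$ has dimension $(0|2)$. So $(\Sym^3\s)_\xi=0$, and $\Sym^3\s$ is projective. Hence the Schur functor $S_\mu(\s)$ is projective whenever $\mu_1\geq3$.

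As a module over $\s$ and $\SS_n$, each graded piece is a sum of copies of $\Ind_{\SS_j\times\SS_{n-j}}^{\SS_n}\s^{\ot(n-j)}$, with $\SS_j$ acting trivially. By Pieri's rule, its $\lambda$-component involves only the $S_\mu(\s)$ for which $\lambda/\mu$ is a horizontal strip. These have $\mu_1\geq\lambda_2\geq3$.
\end{proof}

\subsection{History}
The outer derivations of $\psl(2|2)$ appear in Kac's classification \cite{Kac}. For $m\geq3$ the algebra $\psl(m|m)$ has only a one-dimensional space of outer derivations.

\section{Diagrams with a background}

In this section $N=0$, and legs are of three kinds. The $y$-legs carry arbitrary matrices and the $z$-legs carry traceless ones; expressions are linear in each of these. The $x$-legs all carry the same traceless matrix $x$, the \emph{background}. We put $p_k=\tr x^k$, and abbreviate $k$ consecutive arguments $x$ of a wheel by $x^{(k)}$. By \eqref{eq:wheel},
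\begin{equation}\label{eq:box}
w(x^{(2)},y,z)=2p_2\tr(yz)+4\tr(xy)\tr(xz)-2\tr(y)\tr(x^2z).
\end{equation}

\subsection{Squares}
A diagram is \emph{admissible} unless it is a single vertex with three $y$-legs. A \emph{free square} is a four-cycle none of whose outgoing edges is a $y$-leg.

\begin{lem}\label{lem:square}\mbox{}
\begin{enumerate}
\item A diagram with only $y$-legs and with a free square is stable.
\item Let $\Phi$ be a polynomial in $p_2$ and admissible diagrams, with at least one $y$- or $z$-leg. For all large $i$, the product $p_2^i\Phi$ is a linear combination of diagrams with a free square.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:wheel}, the square acts on $\s_m\ot\s_m$ as $Q=2(1+\mathsf P+\mathsf S)$, where $\mathsf P$ is the flip. Since $\mathsf S^2=-2\mathsf S$, we have $Q^2=4Q$. By Lemma \ref{lem:psl} we can thus add two loops at a free square without changing the value of the diagram, up to the factor $4$. This gives (1).

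Identify operators on $\s_m$ with two-tensors, and let $Z$ be the operator $z\mapsto\tr(xz)x$. By \eqref{eq:box}, half of a square with two $x$-legs is the operator $H=p_2+2Z$. Then $H^2=p_2^2+8p_2Z$ has trace $6p_2^2$, so $Q(H^2)=16p_2^2+32p_2Z$. Hence
$$12\,p_2^2=Q(H^2)-4H^2,\qquad 96\,p_2Z=16H^2-Q(H^2).$$
The right hand sides are combinations of diagrams. Inserting the first one into an inner edge, or into an $x$- or $z$-leg, multiplies an admissible diagram by $p_2^2$. It also provides it with a free square and with $x$-legs. Gluing the second one to $x$-legs of two diagrams turns $p_2$ times their product into a combination of connected diagrams. Joining $w(x^{(4)})=6p_2^2$ in this way multiplies by $p_2^3$. This gives (2).
\end{proof}

\subsection{Recovering the matrix product}
The polynomials $p_2$ and
$$q=27p_2^2p_5-45p_2p_3p_4+20p_3^3$$
do not change when a scalar is added to $x$. The same is true of all diagrams.

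\begin{prop}\label{prop:product}
For every $T\in\bar D_n$ there is a monomial $P=p_2^iq^{2r}$ such that $P(x)T$ equals a linear combination of diagrams with a free square, on all $\gl(m|m)$.
\end{prop}
\begin{proof}
By density we may assume that $p_2$ and $q$ are invertible. After adding a scalar to $x$ we may assume that $p_3=0$, so that $q=27p_2^2p_5$. Let $\R$ be the algebra of functions generated by $p_2^{\pm1}$ and the admissible diagrams. By Lemma \ref{lem:psl} it is closed under contraction of $z$-legs over $\s_m$. Call a traceless matrix expression $v$ an \emph{$\R$-vector} if $\tr(vz)\in\R$. Call an operator $\Psi$ on $\s_m$ an \emph{$\R$-operator} if $\tr(z'\Psi z)\in\R$. We may substitute $\R$-vectors into $z$-legs, and we may compose $\R$-operators and take their traces. The operator $\ad y$ is an $\R$-operator, and so is $\ad v$ for every $\R$-vector $v$.

\emph{Step 1.} Put $u=x^2/p_2$ and $y_0=y-\tr(y)u$. Then \eqref{eq:box} reads
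\begin{equation}\label{eq:y0}
w(x^{(2)},y,z)=2p_2\tr(y_0z)+4\tr(xy_0)\tr(xz).
\end{equation}
Taking $z=x$ gives $\tr(xy_0)\in\R$, and in particular $\tr(xz)\in\R$. It follows that $x$ and $y_0$ are $\R$-vectors and that $\delta(z,z')\in\R$. Next, \eqref{eq:wheel} gives
\begin{align*}
w(x^{(5)},z)&=20p_2\tr(x^3z)+10p_4\tr(xz),\\
w(x^{(7)},z)&=42p_2\tr(x^5z)+70p_4\tr(x^3z)-42p_5\tr(x^2z)+14p_6\tr(xz).
\end{align*}
The first line at $z=x$ is $w(x^{(6)})=30p_2p_4$, so $p_4\in\R$. Thus $x^3$ is an $\R$-vector and $p_6=\delta(x^3,x^3)\in\R$. By the second line, $p_2x^5-p_5x^2$ is an $\R$-vector.

\emph{Step 2.} Let $v=[x^3,z]$, and put $\Psi z=x^2v+vx^2$. Since $v$ is orthogonal to all powers of $x$,
$$w(x^{(4)},v,z')=6p_2\tr(z'\Psi z)+2p_4\tr(vz').$$
So $\Psi$ is an $\R$-operator. Expanding in left and right multiplication by $x$, one checks that
$$18\ad(x^5)=15\Psi+5(\ad x)^2\ad(x^3)-2(\ad x)^5.$$
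Hence $\ad(x^5)$ is an $\R$-operator, and by Step 1 so is $p_5\ad(x^2)$. The trace of its square is $-2p_2^2p_5^2$, so $p_5^2\in\R$. Put $\R'=\R[p_5^{\pm1}]$. Then $\ad u$ is an $\R'$-operator, and $\tr y=-\frac12w(y,u)\in\R'$.

\emph{Step 3.} For traceless $z$ put $\tilde z=z-\tr(uz)$. This is orthogonal to $1$ and $u$, and $\tilde x=x$. By \eqref{eq:wheel},
$$w(u,z_1,z_2,z_3)=-\tr(\tilde z_1\tilde z_2\tilde z_3)-\tr(\tilde z_3\tilde z_2\tilde z_1).$$
The difference of these two traces is a vertex, so $\tr(\tilde z_1\tilde z_2\tilde z_3)\in\R'$.

Let $\A$ be the set of expressions $\alpha+\beta u+\tilde v$, with $\alpha,\beta\in\R'$ and $v$ an $\R'$-vector. Since $\tr u^2=p_4/p_2^2\in\R'$, the trace of a product of two elements of $\A$ is in $\R'$. Moreover, a matrix expression $M$ lies in $\A$ if and only if $\tr M$, $\tr(uM)$ and $\tr(M\tilde z)$ lie in $\R'$. By this criterion $x\tilde z$, $\tilde zx$ and $x^3$ lie in $\A$. Therefore
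$$\tr(u\tilde z\tilde z')=p_2^{-1}\tr(x\tilde z\cdot\tilde z'x)\quad\text{and}\quad\tr(u^2\tilde z)=p_2^{-2}\tr(x^3\cdot x\tilde z)$$
lie in $\R'$. By the criterion again, $\tilde z\tilde z'$ and $\tilde zu$ lie in $\A$. As $u=\tilde x\tilde x/p_2$, it follows that $\A$ is closed under multiplication.

Up to a scalar, $y$ equals $\tr(y)u+\tilde y_0\in\A$. Since $T$ is decoupled, we conclude that $T\in\R'$. So $p_5^{2r}T=\Phi+p_5\Phi'$ for some $r$ and some $\Phi,\Phi'\in\R$. Reflecting all legs changes the sign of $p_5$ and fixes $T$, $\Phi$ and $\Phi'$. Hence $p_5^{2r}T=\Phi$, and Lemma \ref{lem:square}(2) finishes the proof.
\end{proof}

\subsection{The case of $\gl(2|2)$}
The polynomial $q$ vanishes on $\fsl(2|2)$, so Proposition \ref{prop:product} gives no information there. It is replaced by the following statement.

\begin{prop}\label{prop:22}
Let $f$ be an $\h$-invariant form on $X_n\ot\s^{\ot k}$, restricted to $\p^{\ot n}\ot\s^{\ot k}$. There is a polynomial $P$ in $p_2$ and $w(x^{(6)})$, nonzero at $x=\frac12\diag(5,-5,1,-1)$, such that on $\gl(2|2)$ the form $P(x)f$ equals a linear combination of diagrams with a free square.
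\end{prop}
\begin{proof}
First let $x=\diag(a,-a,b,-b)$. Then $p_3=0$, and $u\equiv\del/2$ modulo scalars. Put
$$\Delta=a^2b^2(a^2-b^2)(a^2-9b^2)(9a^2-b^2).$$
Call a tensor \emph{good} if it is a polynomial in admissible diagrams with coefficients in $\C[a,b,\Delta^{-1}]$. By \eqref{eq:y0}, the form $\delta$ and the projection $y\mapsto y_0$ of $\p$ onto $\s$ are good. So is the operator $\tr(y)\ad\del=2(\ad y-\ad y_0)$.

Let $\mathbb T$ be the diagonal torus of the group of $\s_{\bar0}$. We claim that every $\mathbb T\times\SL_2$-invariant form on a tensor power of $\s$ is good. The eigenspaces of $\ad x$ on $\s$ are the Cartan subalgebra $R_0$, four even lines $R_{\pm2a}$, $R_{\pm2b}$, and four odd $\SL_2$-doublets $R_{\pm a\pm b}$. All differences of eigenvalues divide $\Delta$, so the projections onto the eigenspaces are good. The forms $\tr(xz)$ and $\tr(x^3z)$ are good by Step 1 above, and they trivialize $R_0$. The form $\delta$ makes $R_\nu$ and $R_{-\nu}$ dual. The bracket gives isomorphisms $R_{-2a}\ot R_{a\pm b}\to R_{-a\pm b}$, whose inverses are multiples of their adjoints, and likewise with $a$ and $b$ exchanged. So, by good isomorphisms, each tensor product of eigenspaces is a sum of copies of some
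$$R_{2a}^{\ot i}\ot R_{2b}^{\ot j}\ot R_{a+b}^{\ot l},\qquad i,j\in\mathbb Z.$$
This has invariant forms only if $2i=2j=-l$. In that case, by the first fundamental theorem for $\SL_2$, they are spanned by products of the good pairing
$$R_{a+b}\ot R_{a+b}\ot R_{-2a}\ot R_{-2b}\cong R_{a+b}\ot R_{-a-b}\to\C.$$
This proves the claim.

Expand $f$ using $y_i=(y_i)_0+\frac12\tr(y_i)\del$. On the summand of \eqref{eq:X} indexed by $J$, complete reducibility lets us extend $f$ from $\Sym^{|J|}\fsl_2$ to $\End(\s)^{\ot J}$, invariantly under $\mathbb T\times\SL_2$. This extension is good by the claim. The corresponding term of $f$ is obtained by inserting into it the good operators $\frac12\tr(y_i)\ad\del$ for $i\in J$, and the good vectors $(y_i)_0$ for $i\notin J$. Hence $f$ is good.

Both $f$ and the diagrams are invariant under the Weyl group of $\s_{\bar0}$. By averaging, we may therefore take the coefficients in $\C[a^2,b^2,\Delta^{-1}]$. Now $a^2-b^2=p_2/2$ and $a^2+b^2=w(x^{(6)})/(30p_2^2)$. So for suitable $r$ and large $i$, the function $P=p_2^i\Delta^r$ is a polynomial in $p_2$ and $w(x^{(6)})$, and $Pf$ is a polynomial in $p_2$ and admissible diagrams. This identity is preserved by conjugation and by adding scalars to $x$. At a regular diagonal $x$, these operations and the variation of $a,b$ span the tangent space of $\fsl(2|2)$. Hence the identity holds for all traceless $x$. Finally $\Delta(\frac52,\frac12)\neq0$, and Lemma \ref{lem:square}(2) applies.
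\end{proof}

\subsection{Removing the background}
View a polynomial $P$ in the $p_k$ as an invariant element of $\Sym(\gl_N)$. The Duflo map \cite{Du} applies to $P$ a differential operator, which is the exponential of a series of wheels, and then symmetrizes. The result $\Upsilon(P)\in U(\gl_N)$ is central. It acts on the irreducible module of highest weight $\nu$ by $P(\nu+\rho)$. Its action on $\gl_N^{\ot k}$ is given by an element of $\T_{2k}$, also denoted $\Upsilon(P)$.

For partitions $\alpha,\beta$ let $V_{\alpha,\beta}$ have highest weight $(\alpha_1,\alpha_2,\dots,0,\dots,-\beta_2,-\beta_1)$. The power sums of $\nu+\rho$ are polynomials in $N$. At $N=0$ their values are
\begin{equation}\label{eq:char}
p_k(\alpha,\beta)=\sum_i\big((\alpha_i-i+\tfrac12)^k-(\tfrac12-i)^k\big)+(-1)^k\sum_i\big((\beta_i-i+\tfrac12)^k-(\tfrac12-i)^k\big).
\end{equation}

\begin{lem}\label{lem:duflo}
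Suppose that $P(x)f$ equals a combination of diagrams with a free square, on $\gl(m|m)$ for one or for all $m$. Let $\Upsilon(P)$ act on $k$ chosen legs of $f$. Then the result equals, in the same sense, a combination of diagrams with a free square and without $x$-legs.
\end{lem}
\begin{proof}
Apply the Duflo map in the variable $x$ to both sides, and let it act on the chosen legs. On a diagram, this glues wheels to some $x$-legs and attaches the others to the chosen legs. The result is connected, and free squares remain free. Every former $x$-leg now ends at a vertex, so only values at traceless $x$ enter.
\end{proof}

\subsection{History}
The multiplier in Proposition \ref{prop:product} plays the role which Zelmanov's tetrad eaters \cite{Z} play for Jordan algebras. The Duflo map is treated as an operation on diagrams in \cite{BLT}; we need only the classical statement for $\gl_N$.

\section{Completeness of the spin relations}

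Let $\O$ be the localization of $\C[N]$ at $N=0$. We write $\O\T_n$ and $\O D_n$ for the localized modules.

\subsection{An absorbing idempotent}
By Pieri's rule, $S_{(3,3)}V\ot S_{(6)}V^*$ is the sum of the $V_{(3,3-j),(6-j)}$ for $0\leq j\leq3$. At $N=0$, the quadratic Casimir of the summand $j=0$ exceeds those of the others by $12$, $20$ and $24$. So there is an idempotent $e_1\in\O\T_{12}$ projecting $\gl^{\ot6}$ onto a copy of $V_{(3,3),(6)}$. It is the product of two Young symmetrizers and a polynomial in the Casimir. Its reflection $e_2$ projects onto a copy of $V_{(6),(3,3)}$. Put $e=e_1+e_2$.

Neither representation occurs in $\gl^{\ot5}$, so $e$ is decoupled. Thus $e$ is an idempotent in $\O D_{12}$. Weyl's dimension formula gives
\begin{equation}\label{eq:dim}
\Tr e=\tfrac1{51840}N^3(N^2-1)^2(N^2-4)(N+3)(N+7)(N+8).
\end{equation}
Define
$$K_n=\{\Tr(e\circ g)\ :\ g\in\O D_{12+n}\}\subset\O D_n.$$

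\begin{prop}\label{prop:absorb}
Every element of $K_n$ is stable modulo $N$. With $\kappa$ as in Proposition \ref{prop:invert}, we have for all large $L$
$$D_{n,L}\cap(K_n+N^\kappa\O D_n)\subset I_{n,L}.$$
\end{prop}
\begin{proof}
For $\alpha=(3,3)$ and $\beta=(6)$, formula \eqref{eq:char} gives
$$(p_1,\dots,p_5)=(0,\,36,\,-144,\,954,\,-4920),\qquad q=-9331200.$$
Exchanging $\alpha$ and $\beta$ fixes $p_2$ and $q^2$. So for $P=p_2^iq^{2r}$, the product $\Upsilon(P)\circ e$ is a nonzero multiple of $e$ modulo $N$. Apply Proposition \ref{prop:product} to $e\circ g$, and then Lemmas \ref{lem:duflo} and \ref{lem:square}(1). It follows that $e\circ g$ is stable modulo $N$ for every $g\in\O D_{12+n}$. This implies the first assertion.

In the same way $e=e\circ e$ is stable modulo $N$. Write $e\equiv\ell_0+\ell_1$, where $\ell_0$ and $\ell_1$ are combinations of diagrams of two fixed consecutive loop orders. If $g\in D_{12+n}$ has pure parity, then modulo $N$ the $\ell_i\circ g$ are the parity components of $e\circ g$. So $\ell_i\circ g$ is stable modulo $N$ for all $g\in D_{12+n}$.

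We claim that for every word $\ell$ of length $j$ in $\ell_0,\ell_1$, and for all large $L$,
\begin{equation}\label{eq:word}
\Tr(\ell\circ D_{12+n})\subset I_{n,L}+I_{n,L+1}+N^jD_n.
\end{equation}
This is clear for $j=0$. Let $\ell=\ell'\circ\ell_i$. For any large $L'$ we can write $\ell_i\circ g=g'+Ng''$, with $g'\in I_{12+n,L'}+I_{12+n,L'+1}$ and $g''\in D_{12+n}$. Choose $L'$ so that $\Tr(\ell'\circ g')\in I_{n,L}+I_{n,L+1}$. By induction, $N\Tr(\ell'\circ g'')$ lies in $N(I_{n,L-1}+I_{n,L})+N^jD_n$. This proves \eqref{eq:word}.

The element $e(\ell_0+\ell_1)^\kappa e$ is congruent to $e$ modulo $N$. So it is invertible in the finite $\O$-algebra $e(\O D_{12})e$. By cyclicity of the trace, $K_n\subset\Tr((\ell_0+\ell_1)^\kappa\circ\O D_{12+n})$. Now let $T\in D_{n,L}\cap(K_n+N^\kappa\O D_n)$. Using \eqref{eq:word} and taking a parity component, we get $T\in I_{n,L}+N^\kappa T'$ with $T'\in D_n$. Then $T'\in D_{n,L-\kappa}$, and Proposition \ref{prop:invert} shows that $T\in I_{n,L}$.
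\end{proof}

\subsection{Tensor ideals}
We use the following facts about the oriented Brauer category at $N=0$. Let $Y_m\in\End(V^{\ot m^2})$ be a primitive idempotent of the symmetric group algebra for the $m\times m$ square.
\begin{enumerate}
\item The evaluation functor to $\gl(m|m)$-modules is full, and its kernel is the tensor ideal generated by $Y_{m+1}$. Moreover, $S_\lambda(\C^{k|l})=0$ if and only if $\lambda_{k+1}>l$. See \cite{BR,Se}.
\item These kernels are the only nonzero proper tensor ideals \cite{C}.
\end{enumerate}
Let $\J$ be the tensor ideal generated by $e$ over $\O$. Its part with $n$ legs is $\J_n=\Tr(e\circ\O\T_{12+n})$.

\begin{lem}\label{lem:ideal}
The ideal $\J$ contains $Y_3$ and $NY_2$.
\end{lem}
\begin{proof}
Let $v_1,v_2,v_3$ be the even basis vectors of $\C^{3|3}$. All contractions vanish on $\langle v_1,v_2\rangle^{\ot6}\ot(v_3^*)^{\ot6}$. On this subspace $e_1$ therefore acts as the product of its Young symmetrizers, which is nonzero. So $e$ does not vanish on $\gl(3|3)$. By (1) and (2), $Y_3\equiv\phi$ modulo $N$ for some $\phi\in\J$. Then $Y_3\phi Y_3$ is a unit multiple of $Y_3$, so $Y_3\in\J$.

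Take the idempotents in Young's seminormal form. Closing the last strand then removes a box, and multiplies by a nonzero multiple of $N$ plus the content of that box. Closing five strands of $Y_3$ gives a nonzero multiple of $N(N^2-1)(N^2-4)Y_2$.
\end{proof}

The next lemma passes from $\J_n$ to its decoupled version $K_n$.

\begin{lem}\label{lem:Pi}
For $\lambda\neq(1^n)$ there is an $\O$-linear projection $\Pi_\lambda$ of $\O\T_n$ onto $\O D_n^\lambda$ with $\Pi_\lambda(\J_n)\subset K_n$. If the value of $T$ on $\gl(2|2)$ is decoupled, reflection invariant and of type $\lambda$, then $\Pi_\lambda T$ has the same value.
\end{lem}
\begin{proof}
Write $y^{[i]}$ for $y$ placed in the $i$th factor of the algebra $\gl^{\ot n}$, and put
$$\pi_{12}(y_1,\dots,y_n)=-\tfrac12\big(y_1^{[1]}-y_1^{[2]}\big)\big(y_2^{[1]}-y_2^{[2]}\big)\prod_{k=3}^n\big(y_k^{[k]}-y_k^{[1]}\big).$$
This is an endomorphism of $\gl^{\ot n}$ in the Brauer category, and it vanishes if some $y_k$ is $1$. Modulo tensors with a factor $1$, it equals $\frac12(y_1\ot y_2+y_2\ot y_1)\ot y_3\ot\dots\ot y_n$. Define $\pi_{ij}$ by relabelling.

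Precomposition with $\sum_{i<j}\pi_{ij}$ makes every form decoupled. On decoupled forms it acts as the central element $\frac12\sum_{i<j}(1+(ij))$, which is a nonzero scalar on the type $\lambda$. Divide by this scalar, average over the reflection and project onto the type $\lambda$. This defines $\Pi_\lambda$. Finally, an element of $\J_n$ can be written as $\Tr(e\circ g\circ e)$, and $e\circ g\circ e$ is decoupled in its first twelve legs. After the above operations on the other legs it lies in $\O D_{12+n}$.
\end{proof}

\begin{prop}\label{prop:kernel}\mbox{}
\begin{enumerate}
\item If $\lambda\neq(1^n)$, then every element of $\bar D_n^\lambda$ which vanishes on $\gl(2|2)$ is stable.
\item If $\lambda$ is thick, then $ND_n^\lambda\subset K_n+N^\kappa\O D_n$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $T\in D_n^\lambda$ vanish on $\gl(2|2)$. By Lemma \ref{lem:ideal}, $T\in\J_n+N\O\T_n$. Applying $\Pi_\lambda$ gives $T\in K_n+N\O D_n$, and Proposition \ref{prop:absorb} applies.

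(2) Let $T\in\O D_n^\lambda$. It is decoupled, and $\pgl(1|1)$ has dimension $(1|2)$. Since $\lambda_2\geq3$, it vanishes on $\gl(1|1)$. So $T=T_1+NT_2$ with $T_1$ in the ideal generated by $Y_2$, and $NT_1\in\J_n$ by Lemma \ref{lem:ideal}. Applying $\Pi_\lambda$ to $NT$ gives $N\O D^\lambda_n\subset K_n+N^2\O D_n^\lambda$. Now iterate.
\end{proof}

\subsection{Proof of Theorem B}

\begin{prop}\label{prop:main}
Let $\lambda$ be thick. An element $T\in\bar D_n^\lambda$ is stable if and only if it satisfies the spin relations.
\end{prop}
\begin{proof}
One direction is Theorem A. Suppose that $T$ satisfies the spin relations. By Lemma \ref{lem:extend}, its value on $\gl(2|2)$ extends to an $\h$-invariant form $\hat T$ on $X_n$. This form factors through $X_n^\lambda$, which is projective by Proposition \ref{prop:proj}.

Let $W\subset\s^{\ot3}$ be the $\h$-submodule generated by $e_{12}^{\ot3}$, where $e_{12}$ is the even matrix unit. The pairing $W\ot\s^{\ot3}\to\C$ is surjective. So $\hat T$ lifts to an $\h$-map $X_n\to W\ot\s^{\ot3}$. Using $\delta$, regard this lift as an invariant form $f$ on $X_n\ot\s^{\ot6}$. Contracting its six $z$-legs in pairs gives back $\hat T$. Let $P$ be the polynomial provided for $f$ by Proposition \ref{prop:22}.

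We show that $\Upsilon(P)$ acts on $W$ by a nonzero scalar. The vector $e_{12}^{\ot3}\in V^{\ot3}\ot(V^*)^{\ot3}$ is fixed by $\SS_3\times\SS_3$ and killed by all contractions. Hence an element of $\T_6$ acts on it by a polynomial in $N$, the same one by which it acts on $V_{(3),(3)}$. By \eqref{eq:char}, the numbers $p_k((3),(3))$ are the supertraces of the powers of $\frac12\diag(5,-5,1,-1)$. So the eigenvalue of $\Upsilon(P)$ is nonzero. Since $P$ is a polynomial in $p_2$ and a wheel, the action of $\Upsilon(P)$ on $\s^{\ot3}$ is built from the bracket and $\delta$. It therefore commutes with $\h$, and it has the same eigenvalue on all of $W$.

Apply Lemma \ref{lem:duflo} to the three legs of $f$ with values in $W$, and then contract the six $z$-legs. This shows that $T$ agrees on $\gl(2|2)$ with a combination of diagrams which have only $y$-legs and a free square. By Lemma \ref{lem:square}(1) this combination is stable. Let $T'$ be its component of type $\lambda$. Then $T-T'$ vanishes on $\gl(2|2)$, so it is stable by Proposition \ref{prop:kernel}(1).
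\end{proof}

Now let $L$ be large, let $\lambda$ be thick, and let $T\in D_{n,L}^\lambda$ satisfy the spin relations. By Proposition \ref{prop:main} there is an $\ell\in I_{n,L}^\lambda$ with $T-\ell\in ND_n^\lambda$. By Propositions \ref{prop:kernel}(2) and \ref{prop:absorb}, we have $T-\ell\in I_{n,L}$. Together with Theorem A, this proves Theorem B.\qed

\section{Counting the relations}

\subsection{The thick components}
We enlarge $L_0(n)$ as needed. In particular, $D_{n,L}+D_{n,L+1}$ maps onto $\bar D_n$.

\begin{prop}\label{prop:formula}
For $L\geq L_0(n)$, a thick partition has the same multiplicity in
$$D_{n,L}/I_{n,L}\oplus D_{n,L+1}/I_{n,L+1}\qquad\text{and in}\qquad\bigoplus_{j=0}^n\Ind_{\SS_j\times\SS_{n-j}}^{\SS_n}F_{n-j,j},$$
where $\SS_j$ acts trivially.
\end{prop}
\begin{proof}
By Theorem B and Proposition \ref{prop:main}, the $\lambda$-component on the left is the quotient of $\bar D_n^\lambda$ by the solutions of the spin relations. By fullness of the evaluation functor and Lemma \ref{lem:Pi}, $\bar D_n^\lambda$ maps onto the $\p$- and $\omega$-invariant forms on $(\p^{\ot n})^\lambda$. By Lemma \ref{lem:extend}, we must divide this space by $\Hom_\h(X_n^\lambda,\C)$.

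By Proposition \ref{prop:proj}, both spaces may be computed on the graded pieces. Fix $J$ with $|J|=j$. Each irreducible summand of $F_{n-j}$ whose spin is congruent to $j$ modulo $2$ contributes one dimension to the first space. It contributes to the second space exactly if its spin is at most $j$. The difference is $F_{n-j,j}$.
\end{proof}

\subsection{The thin components}
A thin irreducible representation of $\SS_n$ occurs in $(\C^{1|2})^{\ot n}$, so it has dimension at most $3^n$. Its multiplicity in $\p^{\ot n}$ is bounded by a fixed polynomial in $n$ \cite{BR}. So the thin part of $\p^{\ot n}$ has dimension $O(n^c3^n)$. The same bound holds for the thin part of the induced module in Proposition \ref{prop:formula}, which embeds in the dual of $\p^{\ot n}$ as an $\SS_n$-module.

By Proposition \ref{prop:kernel}(1), this bound also holds for the thin part of $\bar D_n$ modulo the stable elements, except possibly for the sign representation. The latter occurs in $\C[\SS_n]$ at most once per conjugacy class, hence at most $2^n$ times.

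Finally, $\Tr(e)T\in K_n$ for every $T\in D_n$. By \eqref{eq:dim} and Proposition \ref{prop:absorb}, the filtration of $D_{n,L}/I_{n,L}$ by divisibility by $N$ has at most three nonzero steps for large $L$. Since $N^iI_{n,L-i}\subset I_{n,L}$, each step is a subquotient of $\bar D_n$ modulo the stable elements. So the thin part of $D_{n,L}/I_{n,L}$ has dimension $O(n^c3^n)$. With Proposition \ref{prop:formula}, this proves \eqref{eq:count}.

\subsection{The growth rate}
The $\SL_2$-character of $\s$ is $\chi=6+4t+4t^{-1}$. Let $\Sigma_n$ be the sum in \eqref{eq:count}. The number of irreducible summands of integer spin greater than $j$ in a module is the dimension of its weight space of weight $2j+2$. So for all $t>0$
$$\Sigma_n\leq\sum_j\binom nj\,t^{-2j-2}\chi(t)^{n-j}=t^{-2}(\chi(t)+t^{-2})^n.$$
The minimum $\gamma$ is attained at the root $t=1.191\ldots$ of $2t^3-2t-1$. Hence $\Sigma_n\leq\gamma^n$.

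For the lower bound, let $M=U(\h)\ot_{U(\h_{\bar0})}\C$. It is a representation of the connected subgroup of $\mathrm{GL}(\s)$ with Lie superalgebra $\h$. The representation $\s$ of this supergroup is faithful and self-dual, and $-1\in\SL_2$ acts as the parity on both $\s$ and $M$. So $M$ is a subquotient of a finite sum of tensor powers of $\s$. Being projective and injective, it is a direct summand of this sum. By Frobenius reciprocity, $\Hom_\s(M\ot\s^{\ot k},\C)\cong(\s^{\ot k})^{\s_{\bar0}}$ as $\SL_2$-modules. Hence there are constants $d_0,d_1$ with the following property. For each $k$, the module $(\s^{\ot k})^{\s_{\bar0}}$ embeds in a sum of $d_1$ modules $F_{k+d}$ with $d\leq d_0$.

Let $m=\lfloor(n-d_0-7)/2\rfloor$. Up to the factor $\gamma^m$, the constant term of $(\chi+t^{-2})^m$ is the return probability of an aperiodic random walk with bounded steps and mean zero. By the local limit theorem it is at least $\gamma^mn^{-O(1)}$. So there is an $i$ such that the weight space $Z\subset\s^{\ot(m-i)}$ of weight $2i$ satisfies
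$$\binom mi\dim Z\geq\gamma^mn^{-O(1)}.$$
The $\s_{\bar0}$-module $Z$ involves at most $(2m+1)^2$ irreducible representations. Each is self-dual and has dimension at most $(2m+1)^2$. By the Cauchy--Schwarz inequality,
$$\dim(Z\ot Z)^{\s_{\bar0}}\geq(\dim Z)^2/(2m+1)^6.$$

Tensor these invariants with a nonzero $\s_{\bar0}$-invariant of weight $4$ in $\s^{\ot4}$, and put $k=2(m-i)+4$. It follows that some $F_{k+d}$ with $d\leq d_0$ has at least $(\dim Z)^2n^{-O(1)}$ irreducible summands of integer spin at least $2i+2$. Choose $j\in\{2i,2i+1\}$ such that at least half of these spins are congruent to $j$ modulo $2$. These spins are at least $j+2$. Since $n-j\geq k+d+2$, tensoring with copies of $\delta$ and of the bracket embeds $F_{k+d}$ into $F_{n-j}$. Since $\binom nj\geq\binom{2m}{2i}\geq\binom mi^2$, we obtain
$$\Sigma_n\geq\binom mi^2(\dim Z)^2\,n^{-O(1)}\geq\gamma^nn^{-O(1)}.$$
This completes the proof of Theorem C.\qed

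\begin{thebibliography}{BDDK}

\bibitem[BN]{BN} D.~Bar-Natan, \emph{On the Vassiliev knot invariants}, Topology 34 (1995), 423--472.

\bibitem[BLT]{BLT} D.~Bar-Natan, T.~T.~Q.~Le and D.~P.~Thurston, \emph{Two applications of elementary knot theory to Lie algebras and Vassiliev invariants}, Geom. Topol. 7 (2003), 1--31.

\bibitem[BR]{BR} A.~Berele and A.~Regev, \emph{Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}, Adv. Math. 64 (1987), 118--175.

\bibitem[BK]{BK} C.~Berger and R.~M.~Kaufmann, \emph{Trees, graphs and aggregates: a categorical perspective on combinatorial surface topology, geometry, and algebra}, arXiv:2201.10537.

\bibitem[BDDK]{BDDK} Z.~Bern, L.~Dixon, D.~C.~Dunbar and D.~A.~Kosower, \emph{One-loop $n$-point gauge theory amplitudes, unitarity and collinear limits}, Nucl. Phys. B 425 (1994), 217--260.

\bibitem[BZV]{BZV} M.~Bershadsky, S.~Zhukov and A.~Vaintrob, \emph{$PSL(n|n)$ sigma model as a conformal field theory}, Nucl. Phys. B 559 (1999), 205--234.

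\bibitem[C]{C} K.~Coulembier, \emph{Tensor ideals, Deligne categories and invariant theory}, Selecta Math. 24 (2018), 4659--4710.

\bibitem[DDM]{DDM} V.~Del~Duca, L.~Dixon and F.~Maltoni, \emph{New color decompositions for gauge amplitudes at tree and loop level}, Nucl. Phys. B 571 (2000), 51--70.

\bibitem[Du]{Du} M.~Duflo, \emph{Op\'erateurs diff\'erentiels bi-invariants sur un groupe de Lie}, Ann. Sci. \'Ecole Norm. Sup. 10 (1977), 265--288.

\bibitem[DS]{DS} M.~Duflo and V.~Serganova, \emph{On associated variety for Lie superalgebras}, arXiv:math/0507198.

\bibitem[Dun]{Dun} D.~C.~Dunbar, \emph{Color decompositions of the two loop amplitudes of Yang--Mills theory}, arXiv:2605.00685.

\bibitem[EN1]{EN5} A.~C.~Edison and S.~G.~Naculich, \emph{$SU(N)$ group-theory constraints on color-ordered five-point amplitudes at all loop orders}, arXiv:1111.3821.

\bibitem[EN2]{EN6} A.~C.~Edison and S.~G.~Naculich, \emph{Symmetric-group decomposition of $SU(N)$ group-theory constraints on four-, five-, and six-point color-ordered amplitudes at all loop orders}, arXiv:1207.5511.

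\bibitem[Ka]{Kac} V.~G.~Kac, \emph{Lie superalgebras}, Adv. Math. 26 (1977), 8--96.

\bibitem[KK]{KK} R.~Kleiss and H.~Kuijf, \emph{Multigluon cross sections and 5-jet production at hadron colliders}, Nucl. Phys. B 312 (1989), 616--644.

\bibitem[Na]{Na} S.~G.~Naculich, \emph{All-loop group-theory constraints for color-ordered $SU(N)$ gauge-theory amplitudes}, Phys. Lett. B 707 (2012), 191--197.

\bibitem[Se]{Se} A.~N.~Sergeev, \emph{The tensor algebra of the identity representation as a module over the Lie superalgebras $\mathfrak{Gl}(n,m)$ and $Q(n)$}, Mat. Sb. 123 (1984), 422--430.

\bibitem[V]{V} P.~Vogel, \emph{Algebraic structures on modules of diagrams}, J. Pure Appl. Algebra 215 (2011), 1292--1339.

\bibitem[Z]{Z} E.~I.~Zelmanov, \emph{On prime Jordan algebras II}, Sibirsk. Mat. Zh. 24 (1983), 89--104.

\end{thebibliography}

\end{document}
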